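# The quaternionic Cauchy–Szegő formula from the mean value property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Wang, Li and Liao on Hardy spaces of regular functions on the quaternionic Siegel half space. It covers the boundary value theory for all $2/3<p<\infty$ and the Cauchy–Szegő kernel with its exact constant. The reproducing integral is evaluated directly, by the mean value property, the one-variable Cauchy–Fueter formula and integration by parts.

## 1. Introduction

Let $e_0=1,e_1,e_2,e_3$ be the standard basis of $\mathbb H$. Write $x=\sum x_je_j$, $\partial_j=\partial/\partial x_j$ and $D=\sum e_j\partial_j$. An $\mathbb H$-valued $C^1$ function of several quaternionic variables is (left) *regular* if $D$ annihilates it in each variable. Since $\overline DD=\Delta$, it is then harmonic in each variable, and smooth.

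Fix $n\ge1$ and put $m=2n$. For $q=(z,w)\in\mathbb H^n\times\mathbb H$ let
$$\rho(q)=\operatorname{Re}w-|z|^2,\qquad \mathcal U=\{\rho>0\}.$$
The boundary $\partial\mathcal U$ consists of the points $(z,|z|^2+t)$ with $t\in\operatorname{Im}\mathbb H=\mathbb R^3$. It carries the measure $d\beta=dz\,dt$, and $\|\cdot\|_p$ denotes the (quasi)norm of $L^p(\partial\mathcal U)$.

Put $F_\varepsilon(z,w)=F(z,w+\varepsilon)$. The Hardy space $\mathcal H^p$ consists of the regular functions on $\mathcal U$ with
$$\|F\|_{\mathcal H^p}=\sup_{\varepsilon>0}\|F_\varepsilon\|_p<\infty .$$
For $q=(z,w)$ and $\omega=(z',w')$, write $\bar z'\cdot z=\sum_l\bar z'_lz_l$ and define
$$\nu(q,\omega)=w+\bar w'-2\bar z'\cdot z,\qquad E(x)=\frac{\bar x}{2\pi^2|x|^4},$$
$$s=\Big(\frac2\pi\Big)^{m}\partial_0^{m}E,\qquad S(q,\omega)=s(\nu(q,\omega)).$$
Since $\operatorname{Re}\nu(q,\omega)=\rho(q)+\rho(\omega)+|z-z'|^2$, the kernel $S$ is defined on $\mathcal U\times\overline{\mathcal U}$.

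**Theorem.** *Let $2/3<p<\infty$ and $F\in\mathcal H^p$.*

*(i) As $\varepsilon\to0$, $F_\varepsilon$ converges to a function $F^b$ almost everywhere on $\partial\mathcal U$ and in $L^p(\partial\mathcal U)$.*

*(ii) $\|F^b\|_p=\|F\|_{\mathcal H^p}$, and $\{F^b:F\in\mathcal H^p\}$ is a closed subspace of $L^p(\partial\mathcal U)$.*

*(iii) If $p\ge1$, then*
$$F(q)=\int_{\partial\mathcal U}S(q,\omega)F^b(\omega)\,d\beta(\omega),\qquad q\in\mathcal U.$$
*Moreover, $S(\cdot,q)\in\mathcal H^2$ and $S(\omega,q)=\overline{S(q,\omega)}$, so $S$ is the reproducing kernel of $\mathcal H^2$.*

This is Theorem 1.1 of Wang, Li and Liao [1], where (iii) is stated for $p=2$.

### Previous proofs

The proof in [1] starts from an abstract reproducing kernel. It uses symmetries and a basis of homogeneous regular functions to reduce to $(n+1)(2n+1)$ unknown coefficients. These are found by solving an infinite linear system, which is obtained from Fourier transforms and Gamma integrals.

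Independently, Chang, Markina and Wang [2] treated $p=2$. They also start from the abstract kernel, determine its shape using a larger symmetry group, and compute the normalization separately. Later work [3, 4] takes their formula as input. Related kernels on the seven-dimensional quaternionic Heisenberg group were computed by the group Fourier transform [5] and by the Laguerre calculus [6].

For (i) and (ii), [1] refers to the method of the complex case and writes it out for octonions. That method reduces the problem to the Stein–Weiss $H^p$ theory of a half-space [7]. The classical proof of that theory for $p<1$ uses a nontangential maximal estimate and Calderón's local Fatou theorem.

### What is new

The contribution is the proof, which has two independent parts. I have not found either argument in the literature on this theorem.

- Section 3 evaluates the reproducing integral in three steps, for every $n$ and with the exact constant. It needs no abstract kernel, no classification of regular functions and no Fourier analysis.
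- Section 4 obtains boundary values by applying subharmonicity to $|F-c|^{2/3}$ for all constants $c$. This replaces the half-space $H^p$ theory and Calderón's theorem.

Averaging out transverse variables is a classical device in the complex ball (Forelli and Rudin; see [8]). The subharmonic power in Lemma 1 and its Poisson majorization are ideas of Stein and Weiss [7]. The translations in Section 2 are those of [1, 2].

### Tools

Besides basic measure theory and elementary properties of harmonic and subharmonic functions, we use two textbook facts.

**(A) The Cauchy–Fueter formula** [9]. The function $E$ is regular on $\mathbb H\setminus\{0\}$. If $f$ is regular near the closure of a half-ball $\Omega\subset\mathbb H$ with outer unit normal $\mathbf n$, then
$$f(x)=\int_{\partial\Omega}E(y-x)\,\mathbf n(y)f(y)\,d\sigma(y),\qquad x\in\Omega .$$

**(B) Poisson integrals** [10, Chapters I–II]. Let $P_\varepsilon$ be convolution with the Poisson kernel on $\mathbb R^3$, and let $1<r<\infty$. Then $P_\varepsilon$ is a contraction on $L^r$, and for $g\in L^r$ we have $P_\varepsilon g\to g$ almost everywhere and in $L^r$. A bounded continuous function on a closed half-space of $\mathbb R^4$, subharmonic inside, is at most the Poisson integral of its boundary values.

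On $\partial\mathcal U$ we let $P_\varepsilon$ act in the variable $t$. The $L^r$ statements remain true there, by Fubini's theorem and dominated convergence.

## 2. Preliminaries

For every real orthonormal basis $b_0,\dots,b_3$ of $\mathbb H$ we have
$$D=\sum_j b_j\partial_{b_j},\tag{1}$$
where $\partial_b$ is the directional derivative. Taking $b_j=ce_j$ with $|c|=1$, and then scaling, gives
$$D[f(cx)]=\bar c\,(Df)(cx)\qquad(c\in\mathbb H).\tag{2}$$

**Translations.** For $(\zeta,\eta)\in\partial\mathcal U$ let
$$\tau(z,w)=(z+\zeta,\;w+2\bar\zeta\cdot z+\eta).$$
Its inverse is the translation given by $(-\zeta,\bar\eta)$. Since $\eta+\bar\eta=2|\zeta|^2$, expanding gives $\nu(\tau q,\tau\omega)=\nu(q,\omega)$. So $\tau$ preserves $S$ and $\rho(q)=\nu(q,q)/2$.

The map $\tau$ commutes with $w\mapsto w+\varepsilon$. It preserves $d\beta$, being a shear followed by a shift in the coordinates $(z,t)$. By (2),
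$$D_w(F\circ\tau)=(D_wF)\circ\tau,\qquad D_{z_l}(F\circ\tau)=(D_{z_l}F+2\zeta_lD_wF)\circ\tau .$$
Hence $F\mapsto F\circ\tau$ is an isometry of $\mathcal H^p$. Every $q\in\mathcal U$ equals $\tau(0,a)$ for some $\tau$, with $a=\rho(q)$. In each statement below about a point $q\in\mathcal U$, we may therefore assume that $q=(0,a)$ with $a>0$.

**Lemma 1.** *If $f$ is regular on an open subset of $\mathbb H$, then $|f|^p$ is subharmonic for $p\ge2/3$.*

*Proof.* By convexity it suffices to take $p=2/3$. At a zero of $f$ the sub-mean inequality is trivial. At any other point, choose the basis in (1) so that $\nabla|f|$ is a real multiple of $b_0$. Then $Df=0$ and the Cauchy–Schwarz inequality give $|\partial_{b_0}f|^2\le3\sum_{j\ge1}|\partial_{b_j}f|^2$. Therefore
$$\big|\nabla|f|\big|^2\le|\partial_{b_0}f|^2\le\tfrac34|\nabla f|^2.$$
Since $f$ is harmonic,
$$\Delta|f|^{2/3}=\tfrac23|f|^{-4/3}\Big(|\nabla f|^2-\tfrac43\big|\nabla|f|\big|^2\Big)\ge0.\qquad\square$$

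From now on $2/3<p<\infty$ and $F\in\mathcal H^p$.

**Lemma 2.** *With $\gamma=(m+3)/p$, we have $|F(q)|\le C_{n,p}\|F\|_{\mathcal H^p}\,\rho(q)^{-\gamma}$ on $\mathcal U$.*

*Proof.* Let $q=(0,a)$. The product of balls $B=\{|z|^2\le a/3\}\times\{|w-a|\le a/3\}$ has volume $c_na^{m+4}$ and lies in $\{0<\rho<2a\}$. By Lemma 1, $|F|^p$ is subharmonic in each quaternionic variable, hence in $z$ and in $w$. So
$$c_na^{m+4}|F(q)|^p\le\int_B|F|^p\le\int_0^{2a}\|F_\varepsilon\|_p^p\,d\varepsilon\le2a\|F\|_{\mathcal H^p}^p.\qquad\square$$

**Size of the kernel.** Since $s$ is homogeneous of degree $-m-3$, for $a>0$ and $\varepsilon\ge0$ we have
$$|s(a+\varepsilon+|z|^2\pm t)|\le C(a+|z|^2+|t|)^{-m-3}.\tag{3}$$
The right side lies in $L^\kappa(\partial\mathcal U)$ for $1<\kappa\le\infty$. Indeed, for finite $\kappa$ the $t$-integral of its $\kappa$-th power is $C'(a+|z|^2)^{3-\kappa(m+3)}$. This is integrable over $\mathbb H^n=\mathbb R^{2m}$ because the exponent is less than $-m$.

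## 3. The reproducing integral

**Proposition 3.** *For $\varepsilon>0$ and $q\in\mathcal U$,*
$$\int_{\partial\mathcal U}S(q,\omega)F_\varepsilon(\omega)\,d\beta(\omega)=F_\varepsilon(q).$$

*Proof.* Let $q=(0,a)$. The integral is
$$I=\int_{\mathbb R^{2m}}\int_{\mathbb R^3}s(a+|z|^2-t)\,F_\varepsilon(z,|z|^2+t)\,dt\,dz .$$
It converges absolutely by (3) and Hölder's inequality, since $F_\varepsilon\in L^p\cap L^\infty$ by Lemma 2.

Put $f(w)=F_\varepsilon(0,w)$. This function is regular for $\operatorname{Re}w>-\varepsilon$, and Lemma 2 gives
$$|f(w)|\le C(\varepsilon+\operatorname{Re}w)^{-\gamma}.\tag{4}$$

*Step 1: the mean value property.* Fix $t$ and $R>0$. The function $z\mapsto F_\varepsilon(z,R^2+t)$ is harmonic near the ball $|z|\le R$, so its mean over the sphere $|z|=R$ is $f(R^2+t)$. The kernel is constant on that sphere. Hence
$$I=\int_{\mathbb R^{2m}}\int_{\mathbb R^3}s(a+|z|^2-t)\,f(|z|^2+t)\,dt\,dz,$$
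and this integral also converges absolutely.

*Step 2: the Cauchy–Fueter formula.* Fix $h=|z|^2$ and apply (A) to $f$ on the half-ball $\{\operatorname{Re}y>h,\ |y-h|<T\}$, with $T$ large. On the flat face $y=h+t$ and $\mathbf n=-1$. Since $E$ is odd, the integrand there is $E(x-h-t)f(h+t)$.

Differentiate $m$ times in $x_0$ and put $x=a+2h$. By (4), $f$ is bounded for $\operatorname{Re}y\ge h$, so the hemisphere contributes $O(T^3\cdot T^{-m-3})$. Letting $T\to\infty$ gives
$$\int_{\mathbb R^3}s(a+h-t)f(h+t)\,dt=\Big(\frac2\pi\Big)^m(\partial_0^mf)(a+2h).$$

*Step 3: integration by parts.* The unit sphere of $\mathbb R^{2m}$ has area $2\pi^m/(m-1)!$. Polar coordinates with $u=2|z|^2$ therefore give
$$I=\Big(\frac2\pi\Big)^m\int_{\mathbb R^{2m}}(\partial_0^mf)(a+2|z|^2)\,dz=\int_0^\infty\frac{u^{m-1}}{(m-1)!}\,(\partial_0^mf)(a+u)\,du .$$
For real $x>0$, use (4) and the derivative estimates for harmonic functions on the ball $|w-x|<x/2$. They give $x^k\partial_0^kf(x)=O(x^{-\gamma})$ for every $k\ge0$. So repeated integration by parts produces no terms at infinity, and
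$$I=(-1)^{m-1}\int_0^\infty(\partial_0f)(a+u)\,du=(-1)^mf(a)=F_\varepsilon(q),$$
because $m$ is even. $\square$

## 4. Boundary values

The next lemma is an elementary substitute for Littlewood's theorem on boundary limits of subharmonic functions.

**Lemma 4.** *Let $1<r<\infty$. Let $(v_\varepsilon)_{\varepsilon>0}$ be a bounded family of real functions in $L^r(\partial\mathcal U)$, jointly continuous in $\varepsilon$ and the point, such that*
$$v_{\varepsilon+\delta}\le P_\varepsilon v_\delta\qquad(\varepsilon,\delta>0).\tag{5}$$
*Put $v=\limsup_{\varepsilon\to0}v_\varepsilon$. Then $v\in L^r$ and $v_\varepsilon\le P_\varepsilon v$ a.e. Moreover, every sequence $\delta_k\to0$ has a subsequence along which $v_{\delta_k}\to v$ a.e.*

*Proof.* Pass to a subsequence along which $v_{\delta_k}$ converges weakly in $L^r$ to some $g$. Then $P_\varepsilon v_{\delta_k}\to P_\varepsilon g$ weakly, while $v_{\varepsilon+\delta_k}\to v_\varepsilon$ locally uniformly. So (5) gives $v_\varepsilon\le P_\varepsilon g$ a.e. for each $\varepsilon$. By continuity, $v$ can be computed along rational $\varepsilon$. Hence $v\le g$ a.e., by (B).

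Also $(v_{\delta_k}-g)^+\le|P_{\delta_k}g-g|\to0$ in $L^r$. Together with weak convergence, this gives, for every compact $K\subset\partial\mathcal U$,
$$\int_K|v_{\delta_k}-g|=2\int_K(v_{\delta_k}-g)^+-\int_K(v_{\delta_k}-g)\longrightarrow0 .$$
A further subsequence thus converges to $g$ a.e. It follows that $g\le v$, so $g=v$ a.e. $\square$

### Proof of (i) and (ii)

*Almost everywhere convergence.* Let $r=3p/2>1$. For $c\in\mathbb H$ put
$$v_\varepsilon=|F_\varepsilon-c|^{2/3}-|c|^{2/3}.$$
This family is bounded in $L^r$, because $|v_\varepsilon|\le|F_\varepsilon|^{2/3}$. For fixed $z$ and $\delta>0$, the function
$$w\longmapsto|F(z,|z|^2+\delta+w)-c|^{2/3}-|c|^{2/3}$$
is continuous on $\operatorname{Re}w\ge0$, subharmonic by Lemma 1, and bounded by Lemma 2. So (B) gives (5).

Apply Lemma 4 to each $c$ with rational coordinates and take a diagonal subsequence. We obtain one sequence $\delta_k\to0$ such that, at almost every point of $\partial\mathcal U$,
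$$\limsup_{\varepsilon\to0}|F_\varepsilon-c|=\lim_{k\to\infty}|F_{\delta_k}-c|<\infty\quad\text{for all rational }c.$$
At such a point the sequence $F_{\delta_k}$ is bounded, so it has a cluster value $b\in\mathbb H$. The limit on the right must equal $|b-c|$. Hence
$$\limsup_{\varepsilon\to0}|F_\varepsilon-b|\le2|b-c|.$$
Letting $c\to b$ shows that $F^b=\lim_{\varepsilon\to0}F_\varepsilon$ exists a.e.

*Norms.* For $c=0$, Lemma 4 says that $F^b\in L^p$ and $|F_\varepsilon|^{2/3}\le P_\varepsilon(|F^b|^{2/3})$. Taking $L^r$ norms gives $\|F_\varepsilon\|_p\le\|F^b\|_p$. With Fatou's lemma, this yields
$$\lim_{\varepsilon\to0}\|F_\varepsilon\|_p=\|F^b\|_p=\|F\|_{\mathcal H^p}.$$
Convergence in $L^p$ now follows in the standard way, by applying Fatou's lemma to the nonnegative functions $2^p(|F_\varepsilon|^p+|F^b|^p)-|F_\varepsilon-F^b|^p$.

*Closedness.* Suppose $G_j\in\mathcal H^p$ and $G_j^b\to g$ in $L^p$. By the norm identity, $(G_j)$ is Cauchy in $\mathcal H^p$. By Lemma 2 it converges locally uniformly to some $G$. The $G_j$ are harmonic, so their derivatives converge too, and $G$ is regular. Fatou's lemma, applied for each $\varepsilon$, gives
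$$\|G-G_j\|_{\mathcal H^p}\le\liminf_{k\to\infty}\|G_k-G_j\|_{\mathcal H^p}\longrightarrow0\qquad(j\to\infty).$$
Thus $G\in\mathcal H^p$ and $G^b=g$. $\square$

### Proof of (iii)

Let $q=(0,a)$ and $1\le p<\infty$. By (3), $S(q,\cdot)\in L^{p'}(\partial\mathcal U)$, where $p'$ is the conjugate exponent. By (i) and Hölder's inequality, we may let $\varepsilon\to0$ in Proposition 3. This gives the integral formula.

The symmetry of $S$ follows from $\nu(\omega,q)=\overline{\nu(q,\omega)}$ and $s(\bar x)=\overline{s(x)}$. Finally, $S((z,w),q)=s(w+a)$ is regular, and it belongs to $\mathcal H^2$ by (3). So for $p=2$ the formula reads
$$F(q)=\langle S(\cdot,q),F\rangle,\qquad\text{where }\langle G,F\rangle=\int_{\partial\mathcal U}\overline{G^b}\,F^b\,d\beta.$$
Thus $S$ is the reproducing kernel of $\mathcal H^2$. $\square$

**Remark.** The same proof works over $\mathbb C$, with $t\in i\mathbb R$, $m=n$, $E(x)=1/(2\pi x)$ and $s=(-2/\pi)^m\partial_0^mE$. The exponent $m+3$ becomes $m+1$, and the sign in $s$ cancels the factor $(-1)^m$ in Step 3. This gives the classical kernel $\frac{n!}{4\pi^{n+1}}(\nu/2)^{-n-1}$, and hence also the unified statement [1, Theorem 1.2].

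## References

1. J. Wang, X. Li and J. Liao, *The quaternionic Cauchy–Szegö kernel on the quaternionic Siegel half space*, arXiv:1210.5086.
2. D.-C. Chang, I. Markina and W. Wang, *On the Cauchy–Szegö kernel for quaternion Siegel upper half-space*, Complex Anal. Oper. Theory 7 (2013); arXiv:1210.2541.
3. D.-C. Chang, X. T. Duong, J. Li, W. Wang and Q. Wu, *An explicit formula of Cauchy–Szegő kernel for quaternionic Siegel upper half space and applications*, Indiana Univ. Math. J. 70 (2021), 2451–2477.
4. D.-C. Chang, X. T. Duong, J. Li, W. Wang and Q. Wu, *Fundamental properties of Cauchy–Szegő projection on quaternionic Siegel upper half space and applications*, arXiv:2110.12210.
5. Y. Shi and W. Wang, *The Szegö kernel for $k$-CF functions on the quaternionic Heisenberg group*, Appl. Anal. 96 (2017).
6. D.-C. Chang, I. Markina and W. Wang, *The Laguerre calculus on the nilpotent Lie groups of step two*, arXiv:1901.06513.
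7. E. M. Stein and G. Weiss, *On the theory of harmonic functions of several variables I. The theory of $H^p$-spaces*, Acta Math. 103 (1960), 25–62.
8. W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
9. A. Sudbery, *Quaternionic analysis*, Math. Proc. Cambridge Philos. Soc. 85 (1979), 199–225.
10. E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.
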